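\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\LL{\mathbb L}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\cZ{\mathcal Z}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fX{\mathfrak X}
\newcommand\fY{\mathfrak Y}
\newcommand\GV{\mathsf{GV}}
\newcommand\Mbar{\overline M}
\newcommand\vir{\mathrm{vir}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\operatorname{ext}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Spf{\operatorname{Spf}}
\newcommand\Sym{\operatorname{Sym}}
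\newcommand\coker{\operatorname{coker}}
\newcommand\cyc{\operatorname{cyc}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ob{\operatorname{ob}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sHom{\mathcal Hom}

\numberwithin{equation}{section}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[Stable pairs on Calabi-Yau 4-folds]{Stable pairs on Calabi-Yau 4-folds: the Cao-Toda formula in every chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Cao and Toda relating $Z_t$-stable pairs on a projective Calabi-Yau 4-fold to genus 0 Gopakumar-Vafa invariants. This covers every stability chamber, from Joyce-Song pairs to Pandharipande-Thomas pairs.

We deduce it from an identity of algebraic cycles, modulo rational equivalence, on the Chow variety of curves.
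\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective 4-fold with a holomorphic volume form $\omega$ and an ample divisor $H$. Rational curves in $X$ are expected to move in one dimensional families, so one counts those meeting a class $\gamma\in H^4(X,\Z)$. Klemm and Pandharipande \cite{KP} remove the multiple covers from the Gromov-Witten count by defining Gopakumar-Vafa invariants $n_{0,\beta}(\gamma)$ through
\begin{equation}\label{KP}
\int_{[\Mbar_{0,1}(X,\beta)]^{\vir}}\mathrm{ev}^*\gamma\ =\ \sum_{k\beta'=\beta}\frac1{k^2}\,n_{0,\beta'}(\gamma).
\end{equation}

\subsection{Pairs}
Curves can also be counted using pairs $(F,s)$, where $F$ is a pure one dimensional sheaf and $s\in H^0(F)$. The slope of a sheaf is $\chi(F)/H\!\cdot\![F]$, or $+\infty$ if it is zero dimensional. Given $t>0$, Cao and Toda \cite{CT} call a pair \emph{$Z_t$-stable} if
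\begin{itemize}
\item every nonzero subsheaf of $F$ has slope $<t$, and
\item every nonzero quotient of $\coker s$ has slope $>t$.
\end{itemize}
Once $[F]=\beta$ and $\chi(F)=n$ are fixed there are finitely many walls, all rational, so we take $t$ to be irrational. There is then a projective moduli space $P^t_n(X,\beta)$ \cite{LeP, CT}. For $t\gg0$ it parameterises the stable pairs of \cite{PT}. For $t$ just above $n/H\!\cdot\!\beta$ it parameterises pairs of Joyce-Song type \cite{JS}: semistable sheaves rigidified by a section.

A choice of orientation gives $P^t_n(X,\beta)$ a virtual cycle of complex dimension $n$ \cite{BJ, OT1, OT2}. If $\mathbb F$ is the universal sheaf, the slant product $\tau(\gamma)$ of $\ch_3(\mathbb F)$ with the Poincar\'e dual of $\gamma$ lies in $H^2$. We set
$$
P^t_{n,\beta}(\gamma)\ :=\ \int_{[P^t_n(X,\beta)]^{\vir}}\tau(\gamma)^n.
$$
Write $P_{0,\beta}$ for the invariant with $n=0$ and $t\gg0$, and put $P_{0,0}=1$.

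\begin{conj}[{\cite[Conjecture 0.2]{CT}}]\label{conj}
For suitable orientations and all $n\ge0$,
\begin{equation}\label{num}
P^t_{n,\beta}(\gamma)\ =\sum_{\substack{\beta_0+\beta_1+\dots+\beta_n=\beta\\ H\cdot\beta_i>1/t\ \mathrm{for}\ i\ge1}}P_{0,\beta_0}\prod_{i=1}^n n_{0,\beta_i}(\gamma).
\end{equation}
\end{conj}

\begin{thm}\label{main}
Conjecture \ref{conj} holds for every $X$, $\beta$, $n$ and $t$.
\end{thm}

No condition is placed on $H^i(\cO_X)$. In the Joyce-Song chamber, for $n\ge1$, the formula reads
$$
P^{\mathrm{JS}}_{n,\beta}(\gamma)\ =\sum_{\substack{\beta_1+\dots+\beta_n=\beta\\ H\cdot\beta_i=H\cdot\beta/n}}\ \prod_{i=1}^n n_{0,\beta_i}(\gamma).
$$

\subsection{Algebraic cycles}
We prove more than an equality of numbers. Let $Z_\beta$ be the Chow variety of effective 1-cycles of class $\beta$, and write $\cyc$ for the map taking a pair or a stable map to its cycle. Addition of cycles makes $\prod_\beta A_*(Z_\beta)\,q^\beta$ into a commutative ring. In it we have the series
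$$
\mathsf P^t\ :=\ 1+\sum_{\beta\ne0,\ n}\cyc_*\big[P^t_n(X,\beta)\big]^{\vir}q^\beta.
$$
With $\mu$ the M\"obius function and $[k]$ multiplication of cycles by $k$, define
$$
\GV_\beta\ :=\ \sum_{k\beta'=\beta}\frac{\mu(k)}{k^3}\,[k]_*\cyc_*\big[\Mbar_{0,0}(X,\beta')\big]^{\vir}\ \in\ A_1(Z_\beta).
$$

\begin{thm}\label{cycles}
The spaces $P^t_n(X,\beta)$ carry canonical orientations, for which
$$
\mathsf P^t\ =\ \mathsf P_0\cdot\exp\bigg(\sum_{H\cdot\beta>1/t}\GV_\beta\,q^\beta\bigg).
$$
Here $\mathsf P_0$ is a series of $0$-cycles which does not depend on $t$.
\end{thm}

\subsection{Earlier work}
Cao and Toda supported their conjecture with heuristic arguments and calculations in examples. Its limit $t\to\infty$ is part of the earlier conjecture of Cao, Maulik and Toda \cite{CMT}.

The closest result to ours is due to Karpov and Thimm \cite{KT}, who prove the correspondence between Gromov-Witten and Pandharipande-Thomas invariants of Calabi-Yau 4-folds. They extend Pardon's universal curve counting \cite{Pa} from 3-folds, using Karpov's orientations and virtual classes for analytic families \cite{Ka1, Ka2}. So the numerical formula \eqref{num} for $t\gg0$ is theirs. They also relate the $P_{0,\beta}$ to genus 1 invariants, which we do not attempt. Canonical orientations were constructed earlier, by bordism methods and under a topological hypothesis, in \cite{JU}.

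Bojko, Kuhn, Liu and Thimm \cite{BKLT} prove a general wall crossing formula for Calabi-Yau 4-folds, and announce applications to curve counting. Together with \cite{KT} this may give another route to \eqref{num}. As far as we know, Theorem \ref{main} is new for finite $t$, and Theorem \ref{cycles} is new in every chamber. Our proofs use none of the results just quoted.

\subsection{Method}
The guiding idea is Pardon's: although $X$ has few deformations, a neighbourhood of a curve in $X$ has many, and after a generic one its curves behave as expected. To keep track of rational equivalence we need an algebraic version, in which all curves of class $\beta$ are treated in a single family. We construct this in Section \ref{deform} by regluing formal neighbourhoods over an affine bundle on $Z_\beta$. Section \ref{generic} describes the connected curves which appear generically.

Disconnected curves cannot be controlled by counting dimensions, since $\chi(F)$ may be very negative on one component and very positive on the others. In Section \ref{log} we show that they cancel in $\log\mathsf P^t$. Logarithms play a similar role in \cite{Li, Pa, KT}; here the cancellation takes place between actual cycles.

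\medskip\noindent\textbf{Notation.}
Chow groups have rational coefficients. Cycle maps are defined on seminormalisations, which have the same Chow groups. We use intersection theory for schemes and Deligne-Mumford quotient stacks of finite type over a regular ring, as in \cite[Section 20.1]{Fu} and \cite[Section 6.2]{EG}. Differential forms and tangent sheaves of families are always relative and continuous.

\section{Pairs on tubes}\label{tubes}

A \emph{tube} over a noetherian $\C$-scheme $T$ is a noetherian formal scheme $Y$, smooth of relative dimension 4 over $T$ and with a volume form $\omega$, whose subschemes of definition are projective over $T$ with fibres of dimension $\le1$. The basic example is the completion of $X$ along a curve.

The sheaf $F$ of a pair on $Y$ is required to be $T$-flat and killed by an ideal of definition. It is then a perfect complex on $Y$. Perfect complexes supported on a subscheme of definition have perfect pushforward to $T$, and satisfy Serre duality \cite{AJL, NS}.

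Let $I=\{\cO_Y\to F\}$ be the complex of a pair with $\chi(F)=n$. The trace-free complex $R\sHom(I,I)_0$ is supported on $\operatorname{supp}F$. Its cohomology $R\Hom(I,I)_0$ carries the Serre duality quadratic form, and has a self dual filtration with graded pieces
\begin{equation}\label{filt}
R\Gamma(F)[-1],\qquad R\Hom(F,F),\qquad R\Hom(F,\cO_Y)[1].
\end{equation}
The first two make up $R\Hom(I,F)[-1]$. Over a field $R\Hom(F,\cO_Y)$ lies in degrees 3 and 4, so the tangent and obstruction spaces of the pair satisfy
\begin{equation}\label{obs}
\Hom(I,F)\ \cong\ \Ext^1(I,I)_0,\qquad\Ext^1(I,F)\ \hookrightarrow\ \Ext^2(I,I)_0,
\end{equation}
as in \cite[Theorem 1.4]{CT}. For a stable pair $\Ext^{-1}(I,F)=\Hom(\coker s,F)=0$. So $R\Hom(I,I)_0$ lies in degrees $1,2,3$, and by \eqref{filt} its dimensions satisfy
\begin{equation}\label{vd}
2\ext^1-\ext^2\ =\ 2n.
\end{equation}

We call a curve \emph{standard} if it is isomorphic to $\PP^1$ and has normal bundle $\cO\oplus\cO(-1)^{\oplus2}$. The pair $(\cO_C,1)$ of a standard curve $C$ has $\ext^1=1$ and $\ext^2=0$.

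\subsection{Orientations}
Recall from \cite{OT1} that an orientation is a trivialisation of $\det R\Hom(I,I)_0$ with prescribed square under Serre duality. The choices form an \'etale double cover of the base. When $\ext^2=0$ one of the two is \emph{positive}: it makes the virtual cycle equal to the fundamental cycle.

\begin{prop}\label{orient}
Every stable pair on a tube over a field has an orientation $o_I$, with the following properties.
\begin{enumerate}
\item It depends only on the completion of the tube along $\operatorname{supp}F$, and is compatible with isomorphisms and field extensions.
\item It is multiplicative for sums of pairs with disjoint supports.
\item In a family over $T$, the $o_I$ are the values of an orientation over $T$.
\item It is positive for the pair of a standard curve.
\end{enumerate}
\end{prop}

\begin{proof}
We first trivialise $\det R\Hom(F,F)$. Let $T$ be the spectrum of a field or a discrete valuation ring, and replace $Y$ by its completion along $\operatorname{supp}F$. For an affine open $U\subset Y$ the ring $\cO(U)$ is regular, and $U$ is a closed subset of its spectrum. Put
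$$
K^j(U)\ :=\ R\Gamma_U\big(\Spec\cO(U),\,\tau_{\ge j}\mathcal K\big),
$$
where $\mathcal K$ is the Zariski sheaf of $K$-theory spectra. By the Gersten resolution \cite{Pan}, $K^j(U)/K^{j+1}(U)$ is a complex with one term $K_{j-c}(\kappa(x))$, in homotopy degree $j-c$, for each $x\in U$ of codimension $c$ in $\Spec\cO(U)$. As $U$ varies these are flasque sheaves, so the $K^j$ define sheaves of spectra on $Y$.

We have $3\le c\le4+\dim T$. Therefore $K^3(Y)$ equals $K^0(Y)$, the $K$-theory of perfect complexes supported on $\operatorname{supp}F$, while
$$
\pi_iK^6(Y)\ =\ 0\quad\text{for }i<2-\dim T.
$$
The product $K^3\wedge K^3\to K^6$ gives the point $F^\vee\otimes F$ of $K^0(Y)$ a canonical lift to $K^6(Y)$. Join this lift to $0$ by a path in $K^6(Y)$. Applying $\det R\Gamma$ gives a trivialisation $u_F$ of $\det R\Hom(F,F)$.

Over a field the path is unique up to homotopy, so $u_F$ is canonical. The construction commutes with base change. So over a discrete valuation ring, any path gives a trivialisation restricting to the canonical ones on both fibres.

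Next we check that $u_F$ has square 1. The duality $G\mapsto G^\vee$ acts on all the $K^j$, compatibly with products. On the components of the $K$-theory space where $\chi=0$, Serre duality is an isomorphism $\det R\Gamma(G^\vee)\cong(\det R\Gamma(G))^{-1}$ which is the identity at $G=0$. So it matches the trivialisation given by a dual path with the inverse of that given by the path. Under $(F^\vee\otimes F)^\vee\cong F^\vee\otimes F$ the dual of our path again joins the canonical lift to $0$. By uniqueness, Serre duality takes $u_F$ to $u_F^{-1}$.

The outer terms of \eqref{filt} are dual, so evaluation trivialises the product of their determinants. Multiply this trivialisation by $\epsilon^nu_F$, where $\epsilon$ is a fixed square root of $-1$. The result is an orientation $o_I$; compare \cite[Section 2.3]{OT1}. It satisfies (1) and (2) by construction. Over a noetherian base, the points $o_I$ and the points $-o_I$ form complementary subsets of the double cover, each stable under specialisation. So both are open and closed, which gives (3).

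Finally choose $\epsilon$ so that (4) holds for the zero section in the total space of $\cO_{\PP^1}\oplus\cO_{\PP^1}(-1)^{\oplus2}$. Deformation to the normal cone joins any standard curve to this one through a tube over the affine line; the volume form is divided by the cube of the parameter. So (4) follows from (3).
\end{proof}

These are the orientations of Theorem \ref{cycles}.

\subsection{Isotropy}
Oh and Thomas' construction requires obstructions to be isotropic. For tubes this holds because curves have codimension greater than 2.

\begin{lem}\label{iso}
Let $\Lambda$ be an Artin local $\C$-algebra, and $Y$ a tube over $\Lambda$ whose closed fibre is the completion of $X$ along a curve $C$. Let $J\subset\Lambda$ be an ideal and $I$ a pair over $\Lambda/J$. Then the obstruction $\ob_I\in\Ext^2(I,I\otimes J/J^2)_0$ to extending it over $\Lambda/J^2$ has square zero in $J^2/J^3$.
\end{lem}

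\begin{proof}
The obstruction of the pair, in $\Ext^1(I,F\otimes J/J^2)$, maps both to $\ob_I$ and to the obstruction $\ob_F$ of the sheaf \cite{Ku}. Since \eqref{filt} is self dual, these two have the same square.

The Chern character with supports $\ch_2(F)$ lies in the second step of the Hodge filtration on derived de Rham cohomology over $\Lambda$. Its leading term is half the trace of the square of the Atiyah class \cite{Il, Pr}. Mapping to the de Rham complex of $Y$ gives
$$
\ch_2(F)\ \in\ \mathbb H^4_C\big(J^2\cO_Y\to J\Omega^1_Y\to\Omega^2_Y\to\Omega^3_Y\to\Omega^4_Y\big).
$$
Here $\mathbb H_C$ is local cohomology along an ideal of definition, computed on the spectra $\Spec\cO(U)$ and glued as above. The $J/J^2$ component of the Atiyah class is $\ob_F$. So the image of $\ch_2(F)$ in $H^4_C(\cO_Y\otimes J^2/J^3)$ is $\pm\frac12\tr(\ob_F^2)$.

Project $\ch_2(F)$ to $H^4_C(J^2\cO_Y)$, multiply by $\omega$ and integrate. This gives an element of $J^2$ whose class modulo $J^3$ is $\pm\frac12$ times the square of $\ob_F$. As an element of $\Lambda$ it depends only on the image of $\ch_2(F)$ in $\mathbb H^4_C(\Omega_Y^\bullet)$. But $\Omega_Y^\bullet$ is filtered by copies of the de Rham complex of the closed fibre, and $\mathbb H^4_C(X,\Omega^\bullet_X)\cong H_4(C,\C)=0$ \cite{Ha}. So the element is zero.
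\end{proof}

\section{Deforming the tubes}\label{deform}

From now on we fix $\beta\ne0$, its degree $d=H\!\cdot\!\beta$, an integer $n\ge0$, and two values $t,t'$ of the stability parameter.

\subsection{A divisor}
\begin{lem}\label{div}
For $m_0\gg0$, a general $D\in|m_0H|$ contains no curve of degree $\le d$, and effective $1$-cycles $z$ of degree $\le d$ are determined by the $0$-cycles $z\cdot D$.
\end{lem}

\begin{proof}
Given two such cycles, each irreducible component of their union meets the other components in at most $c$ points, where $c$ depends only on $(X,H,d)$. It is enough that every integral curve $C$ of degree $\le d$ meets $D$ in a finite set of more than $c$ points. For then the multiplicity of $C$ can be read off at a point lying on no other component.

The sections of $m_0H$ restrict on $C$ to a space whose dimension tends to infinity with $m_0$, uniformly in $C$. Those restrictions which vanish identically, or at no more than $c$ points, form a subset of dimension $\le c+1$. Since the curves $C$ form a bounded family, a general $D$ works for all of them.
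\end{proof}

Set $e=D\!\cdot\!\beta$ and embed $\Sym^eX$ in a projective space $\PP$. The map $z\mapsto z\cdot D$ is a finite bijection from $Z_\beta$ to a closed subset $Z\subset\PP$, so $A_*(Z_\beta)=A_*(Z)$.

Let $B\to\PP$ be Jouanolou's affine bundle, the complement of the incidence divisor in $\PP\times\PP^*$. It is a smooth affine variety. If $\widetilde Z\subset B$ is the preimage of $Z$, then pullback is an isomorphism
\begin{equation}\label{jou}
A_*(Z_\beta)\ \xrightarrow{\ \sim\ }\ A_{*+\dim\PP}(\widetilde Z).
\end{equation}
The supports of the cycles form a closed subset $\cC\subset X\times B$ lying over $\widetilde Z$. The point of passing to $B$ is that $\cC\cap D$ and $\cC\smallsetminus D$ are now both affine.

\subsection{Regluing}
Let $\fX_0$ be the completion of $X\times B$ along $\cC$. Write $\cO$ for its structure sheaf and use hats for further completion along $D$. As in \cite{BL} there is an exact sequence
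\begin{equation}\label{BL}
0\longrightarrow\cO\longrightarrow\cO(*D)\oplus\widehat\cO\longrightarrow\widehat\cO(*D)\longrightarrow0.
\end{equation}
Let $\cC^+$ be defined by the $10e$-th power of the ideal of $\cC$. It is projective over $B$, so $H^1(\cC^+,\Omega^2_X)$ is a finite $\cO(B)$-module. Since $\cC\cap D$ and $\cC\smallsetminus D$ are affine, each of its elements is the coboundary of a polar part along $D$. So we can choose
\begin{equation}\label{eta}
\eta_1,\dots,\eta_N\,\in\,\Gamma\big(\widehat\Omega^2(*D)\big)\quad\text{whose coboundaries generate }H^1(\cC^+,\Omega_X^2).
\end{equation}
Define vector fields by $v_i\lrcorner\,\omega=d\eta_i$. They preserve $\omega$. Introduce parameters $w=(w_1,\dots,w_N)$ and set
$$
g\ :=\ \exp(w_1v_1)\cdots\exp(w_Nv_N).
$$
For each $l$ this is an automorphism of $\widehat\cO(*D)[w]/(w)^l$. Twisting \eqref{BL} by it defines sheaves of rings
$$
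\big\{(f_1,f_2)\ :\ g(f_1)=f_2\big\}\ \subset\ \big(\cO(*D)\oplus\widehat\cO\big)[w]/(w)^l.
$$
Let $\fX$ be $\cC$ equipped with their inverse limit.

Locally, \eqref{BL} and induction on $l$ let us factor $g$ into an automorphism of $\cO(*D)$ and one of $\widehat\cO$. So $\fX$ is locally isomorphic to $\fX_0\,\widehat\times\Spf\C[\![w]\!]$. It is therefore a noetherian formal scheme, smooth of relative dimension 4 over
$$
R\ :=\ \text{the completion of }\cO(B)[w]\text{ along }\widetilde Z\times\{0\}.
$$
The form $\omega$ on the two charts glues to a volume form on $\fX$. The divisor $D$ of the second chart defines a Cartier divisor $D\subset\fX$, which comes with a map $D\to X$.

\subsection{Moduli spaces}
Let $F$ be a flat family of pure one dimensional sheaves on $\fX$, of degree $e$ with respect to $D$. Then $F|_D$ is a flat family of sheaves of length $e$ on $X$. Its support defines a map $\pi(F)$ from the base to $\Sym^eX\subset\PP$.

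This also applies to genus 0 stable maps $f$. For them $R^1f_*\cO=0$, so $f_*\cO$ is flat and commutes with base change. It is pure, because every contracted tree meets a noncontracted component.

Let $\Spf A$ be the completion of $\PP\times B\times\Spec\C[w]$ along the graph of $\widetilde Z\to\PP$, placed at $w=0$. Let $\fa\subset A$ be the ideal of this graph, and $p\colon\Spec A\to\PP$ the projection. The rings $R$ and $A$ are regular. At every maximal ideal they have dimensions
$$
r\ :=\ \dim B+N\qquad\text{and}\qquad r+\dim\PP
$$
respectively, and
\begin{equation}\label{der}
\Der(A)\ =\ \big(\Der(R)\otimes_RA\big)\ \oplus\ p^*T_\PP.
\end{equation}

We consider two kinds of moduli problem over $A$.
\begin{itemize}
\item $\cP^t_m$ parameterises $m$-tuples of nonzero $Z_t$-stable pairs $(F_i,s_i)$ with $\sum\chi(F_i)=n$ and $\pi(\bigoplus F_i)=p$. Slopes are measured using $D/m_0$. We define $\cP^{t'}_m$ in the same way.
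\item $\cN_k$ parameterises genus 0 stable maps $f$ with $\pi(f_*\cO^{\oplus k})=p$.
\end{itemize}
Only $m,k\le e$ occur. We write $\cM$ for any of these, and $M$ for its counterpart on $X$:
$$
M\ =\bigsqcup_{\sum\beta_i=\beta,\ \sum n_i=n}\ \prod_{i=1}^mP^t_{n_i}(X,\beta_i)\qquad\text{or}\qquad M\ =\bigsqcup_{k\beta'=\beta}\Mbar_{0,0}(X,\beta').
$$
The $n_i$ may be negative, but are bounded below in terms of $d$.

\begin{prop}\label{alg}
There is a tube $\fY$ over $\Spec A$ whose $\fa$-adic completion is $\fX\,\widehat\times_RA$, and to which $D$ and $D\to X$ extend. It has a subscheme of definition $\Gamma$ such that the moduli spaces $\cM$ of objects on $\Gamma$ are proper over $A$, and complete to the moduli spaces of all objects on $\fX$.
\end{prop}

\begin{proof}
Consider the moduli problem on $\fX$ over $A/\fa^l$. Modulo $w$ it is represented by $M\times_\PP\Spec A/(\fa^l,w)$, by Lemma \ref{div}. The universal sheaf there is killed by some power $J^c$ of an ideal of definition $J$ of $\fX$. Filtering by powers of $(w)$ shows that every family over $A/\fa^l$ is killed by $J^{cl}$. So all objects lie on one projective $A/\fa^l$-scheme. Embedding this in a projective space exhibits their moduli as a closed substack of a space of tuples of pairs \cite{LeP}, or of stable maps. Letting $l$ vary, and taking the union over all our moduli problems, gives a proper $\fa$-adic formal Deligne-Mumford stack $\widehat\cM$.

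Let $\Spf S$ be an affine open in $\fX\,\widehat\times_RA$, and give $S$ its $\fa$-adic topology. On $\widehat\cM\,\widehat\times_AS$, take the quotient of the structure sheaf by the annihilator of the universal sheaf. By the finiteness theorem \cite[3.4.2, 3.4.4]{EGA}, \cite{Ol}, its sections form a finite $S$-algebra $G$ whose inverse limit topology is $\fa$-adic. Hence $J$ is nilpotent in $G/\fa G$.

The kernels of the maps $S\to G$ therefore define a closed formal subscheme which contains all our objects, and on which $J$ is nilpotent modulo $\fa$. It and its infinitesimal neighbourhoods are proper and $\fa$-adic, with $D$ ample. By Grothendieck's existence theorem they algebraise to projective $A$-schemes $\Gamma=\Gamma_1\subset\Gamma_2\subset\cdots$, and $\omega$, $D$ and $D\to X$ algebraise with them. Put $\fY=\varinjlim\Gamma_j$. At closed points its completed local rings are those of $\fX\,\widehat\times_RA$, so it is smooth over $A$. By semicontinuity the fibres of $\Gamma$ have dimension $\le1$, and $\Gamma\cap D$ is finite over $A$.
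\end{proof}

Write $\rho\colon\cM\to\Spec A$ for the structure maps, and $\cZ\subset\Spec A$ for the union of their images.

\subsection{Virtual cycles}\label{virt}
Embed $\cM$ in $W\times\Spec A$ with ideal $\cJ$. Here $W$ is a projective space, or the smooth stack of genus 0 stable maps to one. The tangent bundle of this ambient space relative to $R$ is $T_W\oplus p^*T_\PP$. We set
$$
\LL:=\big\{\cJ/\cJ^2\to\Omega_W\oplus p^*\Omega_\PP\big\},\qquad
\fc:=\big[C_{\cM/W\times\Spec A}\big/(T_W\oplus p^*T_\PP)\big].
$$
The cone stack $\fc$ has pure dimension $r$.

An object on $\fX$ determines its own map to $\PP$, namely $\pi$. So $\widehat\cM$ is simply a formal moduli space of objects on $\fX/R$, and $\LL$ completes to its truncated cotangent complex over $R$.

Let $\EE$ be the usual virtual cotangent complex, formed on $\fY$. For pairs it is the dual of $\bigoplus_iR\Hom(I_i,I_i)_0[1]$. Over $\widehat\cM$ we get a map $\EE\to\LL$ from the Atiyah class \cite{Il, HT} in the case of pairs, and from the derivative of the universal map \cite[Section 6]{BF} in the case of stable maps. By Grothendieck's comparison theorem it comes from a unique map on $\cM$. It is an isomorphism on $h^0$ and onto on $h^{-1}$. Indeed this can be checked at closed points, which lie in $\widehat\cM$, by the infinitesimal criterion \cite[Theorem 4.5]{BF}; for pairs the criterion holds by \eqref{obs}. So $\fc$ embeds in $h^1/h^0(\EE^\vee)$.

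For stable maps, intersecting with the zero section defines
$$
[\cN_k]^{\vir}\ \in\ A_{r+1}(\cN_k).
$$
For pairs we follow \cite[Section 4]{OT1}. Since $\cM$ is projective over $A$, we can represent $\EE^\vee$ by a self dual complex of vector bundles $T\to E\to T^*$. The orthogonal bundle $E$ is oriented by Proposition \ref{orient}, and $\fc$ pulls back to a cone in $E$. The restriction of the quadratic form to $\fc$ is the square of the universal obstruction class, in $\cJ^2/\cJ^3$. This vanishes by Lemma \ref{iso}, applied to the Artin quotients of the local rings of $W\times\Spec A$ at closed points. So we can apply the square root Gysin map:
$$
[\cP^t_m]^{\vir}\ :=\ \sqrt{0^!_E}\,[\fc]\ \in\ A_{r+n}(\cP^t_m).
$$

Let $\iota\colon\Spec R/(w)\hookrightarrow\Spec A$ be the regular embedding given by $w=0$ and the graph of $B\to\PP$. The preimage of $\cZ$ is supported on $\widetilde Z$, and the pullback of $\cM$ is $M\times_\PP B$.

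\begin{lem}\label{spec}
The class $\iota^![\cM]^{\vir}$ is the flat pullback of $[M]^{\vir}$ to $M\times_\PP B$.
\end{lem}

\begin{proof}
Refined Gysin maps commute with $0^!$ and with $\sqrt{0^!}$ \cite[Section 3]{OT1}, so it is enough to follow the cone. Setting $w=0$ takes $[\fc]$ to the class of the cone of $\cM|_{w=0}$, by the rational equivalence used in \cite[Proposition 7.2]{BF}. This equivalence is supported in $\fc|_{w=0}$, so for pairs it takes place in the isotropic locus.

Now $\cM|_{w=0}=M\times_\PP\Spec A/(w)$, and $\Spec A/(w)$ is flat over $\PP\times B$. So its obstruction theory and cone are pulled back from those of $M$. The equations of the graph form a regular sequence on the pulled back cone, and cut out its pullback to $M\times_\PP B$.
\end{proof}

By \eqref{jou} and Lemma \ref{spec}, any linear relation between the classes $\rho_*[\cM]^{\vir}$ in $A_*(\cZ)$ implies the same relation between the pushforwards of the $[M]^{\vir}$ in $A_*(Z_\beta)$.

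\section{Generic curves}\label{generic}

Fix a point $\xi\in\Spec A$. Let $\delta(\xi)$ be the dimension of its closure, and $K$ an algebraic closure of its residue field. Our goal is the following.

\begin{prop}\label{curves}
Let $z$ be an effective $1$-cycle on $\fY_K$ with $z\cdot D=p(\xi)$, whose support $C$ is connected.
\begin{enumerate}
\item We have $\delta(\xi)\le r+1$. If equality holds then $C$ is standard.
\item If $\delta(\xi)\ge r$ then $\chi(\cO_\Sigma)\ge0$ for every subscheme $\Sigma\subset\fY_K$ supported on $C$.
\end{enumerate}
\end{prop}

We first need the Kodaira-Spencer map $\kappa\colon\Der(A)\to H^1(\fY,T_\fY)$. Here cohomology means the inverse limit of the cohomologies of the $\Gamma_j$, so it can be computed after $\fa$-adic completion.

Derivations in the summand $p^*T_\PP$ of \eqref{der} lift canonically to $\fX\,\widehat\times_RA$, and hence to $\fY$ by the existence theorem. These lifts preserve $D$, and kill functions pulled back by $D\to X$. In particular $\kappa$ factors through $\Der(R)\otimes A$.

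The class $\kappa(\partial/\partial w_i)$ is, up to sign, the coboundary of
$$
(\partial g/\partial w_i)\,g^{-1}\ =\ g_iv_ig_i^{-1},\qquad g_i:=\exp(w_1v_1)\cdots\exp(w_{i-1}v_{i-1}).
$$
Since $g_i$ preserves $\omega$, this vector field contracts with $\omega$ to give $d(g_i\eta_i)$. Let $\zeta_i\in H^1(\fY,\Omega^2_\fY)$ be the coboundary of $g_i\eta_i$. Identifying $\Omega^3_\fY$ with $T_\fY$, we have
\begin{equation}\label{KS}
\kappa(\partial/\partial w_i)\ =\ \pm\,d\zeta_i.
\end{equation}

\begin{lem}\label{span}
Let $\mathcal I$ be the ideal of the reduced curve $C$ in $\fY_K$. The $\zeta_i$ span $H^1(\Omega^2/\mathcal I^3\Omega^2)$.
\end{lem}

\begin{proof}
The curve is defined over a finite extension of the residue field of $\xi$. Choose a discrete valuation ring with this fraction field, dominating a closed point of $\Spec A$. Over it, take the flat closure of the subscheme defined by $\mathcal I^3$. Top cohomology commutes with base change, so by Nakayama's lemma it is enough to prove the statement on the special fibre.

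The special fibre is a curve in $X$, supported on a fibre of $\cC$. It has degree at most $10e$, since $\cO/\mathcal I^3$ has generic length 10. So after removing its zero dimensional associated points, which does not change $H^1$, it lies in $\cC^+$. There $w=0$ and $\zeta_i$ is the coboundary of $\eta_i$. The result now follows from \eqref{eta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curves}]
Write $T=T_{\fY_K}$ and $\delta=\delta(\xi)$. Let $\Theta\subset\Der(A)\otimes K$ consist of the derivations which kill the ideal of $\xi$. It has dimension $\delta$ by the Jacobian criterion \cite[Section 30]{Mat}. Each $\theta\in\Theta$ extends uniquely to a derivation of $K$. This lifts locally to derivations $\tilde\theta$ of $\cO_{\fY_K}$, and the lifts form a $T$-torsor of class $\kappa(\theta)$.

\medskip\noindent\emph{Step 1: a dimension bound.}
Let $f\colon\widetilde C\to C$ be the normalisation, and let $N_f$ be the torsion free quotient of $f^*T/T_{\widetilde C}$. Since $\deg f^*T=0$, a component of genus $g$ has $\chi(N_f)\le1-g$.

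At a singular point $x\in C$ let $\mu_x\ge2$ be the length of $f_*\cO/\mathfrak m_xf_*\cO$. Define $N'\subset f_*N_f$ to consist of the sections which, modulo $\mathfrak m_x$, come from a vector in $T_x$ for each such $x$. Then
\begin{equation}\label{chi}
\chi(N')\ \le\ \sum_{\text{components}}(1-g)\ -\ \sum_x(3\mu_x-4).
\end{equation}

Given a local lift $\tilde\theta$, choose also a local lift $\theta'$ to $\widetilde C$. The difference $f^*\circ\tilde\theta-\theta'\circ f^*$ is a section of $f^*T$. Its image $\nu(\tilde\theta)$ in $N_f$ does not depend on $\theta'$. Near $x$ we can choose $\tilde\theta$ to preserve $\mathfrak m_x$, and $\theta'$ to preserve the points above $x$. Then $\nu(\tilde\theta)$ vanishes modulo $\mathfrak m_x$. Any other lift differs by a vector field, so $\nu(\tilde\theta)$ always lies in $N'$. It follows that $\kappa(\theta)$ maps to zero in $H^1(N')$.

On the other hand,
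\begin{equation}\label{onto}
\kappa\colon\Der(R)\otimes K\longrightarrow H^1(N')\quad\text{is onto.}
\end{equation}
For $d$ restricts to an $\cO_C$-linear map $\mathcal I/\mathcal I^2\otimes\Omega^2\to\Omega^3|_C=T|_C\to N'$ which is generically onto, and so onto on $H^1$. Now apply \eqref{KS} and Lemma \ref{span}. So the image of $\Theta$ in $\Der(R)\otimes K$ has dimension at most $r-h^1(N')$.

An element $\theta$ of the kernel has a canonical global lift $\tilde\theta$, and so defines $\nu(\tilde\theta)\in H^0(N')$. Suppose this is zero. Then $\tilde\theta$ preserves $\mathcal I$ as well as the ideal of $D$. In characteristic zero it must therefore preserve the maximal ideal of each point of $C\cap D$. Since it kills functions pulled back from $X$, we find that $\theta$ kills the coordinates of these points in $X$. So it kills the coordinates of $p(\xi)=z\cdot D$, and $\theta=0$. The kernel thus has dimension at most $h^0(N')$, and
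\begin{equation}\label{bound}
\delta\ \le\ r+\chi(N').
\end{equation}

\medskip\noindent\emph{Step 2: the possible curves.}
Suppose $\delta\ge r$, so that $\chi(N')\ge0$. Let $C$ have $a$ irreducible components. If it is singular then connectedness gives
$$
\sum(3\mu_x-4)\ \ge\ 2\sum(\mu_x-1)\ \ge\ 2\max(a-1,1).
$$
By \eqref{chi}, $C$ must then consist of two smooth rational curves meeting at one point. They are not tangent, since otherwise the image of $T_x$ would have dimension 3 and $\chi(N')$ would be $-1$. So there are three cases:
\begin{itemize}
\item[(a)] $C\cong\PP^1$, with $\chi(N')=1$;
\item[(b)] $C$ is a smooth elliptic curve, with $\chi(N')=0$;
\item[(c)] $C$ is two copies of $\PP^1$ meeting in a node, with $\chi(N')=0$.
\end{itemize}
In particular $\delta\le r+1$, with equality only in case (a).

\medskip\noindent\emph{Step 3: the conormal bundle.}
Let $V$ be the restriction of $\mathcal I/\mathcal I^2$ to a component of $C$. It is a rank 3 bundle, of degree $2,0,1$ in cases (a), (b), (c) respectively. We claim that every subbundle $V_1\subset V$ satisfies
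\begin{equation}\label{sub}
h^1\big(\sHom(V_1,V/V_1)\big)\ \le\ r+\chi(N')-\delta.
\end{equation}

Each $\vartheta\in\Der(R)\otimes K$ defines a first order deformation $\fY_\vartheta$ of $\fY_K$. Let $\Xi$ be the vector space of pairs consisting of $\vartheta$ and a locally trivial deformation of $C$ in $\fY_\vartheta$. In all three cases $N'$ is the sheaf governing such deformations, so $\dim\Xi=r+\chi(N')$ by \eqref{onto}. Base change along $\mathrm{id}+\varepsilon\theta\colon K\to K[\varepsilon]$ defines a map $\Theta\to\Xi$, which is injective by Step 1.

The obstruction to extending $V_1$ to a subbundle of the deformed conormal bundle is a linear map $\Xi\to H^1(\sHom(V_1,V/V_1))$. It vanishes on $\Theta$, since $V_1$ can be base changed too. So \eqref{sub} follows if this map is onto.

Vector fields vanishing on $C$ act linearly on $\mathcal I/\mathcal I^2$. So we have $\cO_C$-linear maps
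$$
\mathcal I^2/\mathcal I^3\otimes\Omega^2\ \xrightarrow{\ d\ }\ \mathcal I/\mathcal I^2\otimes T\ \longrightarrow\ \mathcal End\,V\ \longrightarrow\ \sHom(V_1,V/V_1).
$$
At a general point take coordinates $(x,y_1,y_2,y_3)$ in which $C=\{y=0\}$. The forms $y_1y_2\,dx\wedge dy_3$ and $y_1^2\,dx\wedge dy_3$ map to nonzero multiples of $y_1\partial_1-y_2\partial_2$ and $y_1\partial_2$. Permuting indices we obtain all trace-free endomorphisms. So the composition is generically onto, and hence onto on $H^1$.

Given a class $\phi$ in the target, lift it to $\zeta\in H^1(\mathcal I^2/\mathcal I^3\otimes\Omega^2)$. By \eqref{KS} and Lemma \ref{span} there is a $\vartheta$ with $\kappa(\vartheta)=d\zeta$ in $H^1(T/\mathcal I^2T)$. Then $\fY_\vartheta$ is glued by vector fields which vanish on $C$ and represent $d\zeta$ modulo $\mathcal I^2$. So it contains the constant deformation of $C$, and for this element of $\Xi$ the obstruction is $\pm\phi$. This proves \eqref{sub}.

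\medskip\noindent\emph{Step 4: conclusion.}
If $\delta=r+1$ then we are in case (a), and the right hand side of \eqref{sub} is zero. So the degrees of the summands of $V$ differ by at most 1. Hence $V=\cO\oplus\cO(1)^{\oplus2}$, which proves (1).

For (2), note that $\cO_\Sigma$ is filtered by quotients of the bundles $\Sym^j(\mathcal I/\mathcal I^2)$. In case (b), \eqref{sub} shows that $V$ has no subbundle of positive degree. So $V$ and its symmetric powers are semistable of degree 0, and their quotients have $\chi\ge0$.

In cases (a) and (c), suppose $V$ has a summand of negative degree, and take $V_1$ to be a rank 2 complement. Riemann-Roch makes the left hand side of \eqref{sub} at least 2, while the right hand side is at most 1. So all summands have degree $\ge0$. Therefore $H^1(\Sym^j(\mathcal I/\mathcal I^2))=0$ for all $j$, and $H^1(\cO_\Sigma)=0$.
\end{proof}

\section{The logarithm}\label{log}

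Define
$$
L^t\ :=\ \sum_{m\ge1}\frac{(-1)^{m-1}}m\ \rho_*[\cP^t_m]^{\vir}\ \in\ A_{r+n}(\cZ).
$$
By Lemma \ref{spec} and the Whitney formula of \cite{OT1}, $\iota^!L^t$ corresponds under \eqref{jou} to the $n$ dimensional part of the $q^\beta$ coefficient of $\log\mathsf P^t$. We will show that only connected curves contribute to $L^t$.

Put $\cU=\bigsqcup_m\cP^t_m$. A sum of pairs with disjoint supports is stable if and only if each summand is. Let $\cR$ parameterise matrices of pairs $(F_{ij},s_{ij})$, each stable or zero, such that
\begin{itemize}
\item no row or column is zero,
\item the entries in any one row or column have disjoint supports, and
\item $\sum\chi(F_{ij})=n$ and $\pi(\bigoplus F_{ij})=p$.
\end{itemize}
Summing the rows, or the columns, gives two maps $\cR\rightrightarrows\cU$. They are \'etale, because a decomposition of a support into open and closed pieces lifts uniquely over nilpotent thickenings. Taking common refinements of decompositions makes $\cR$ a groupoid. Two geometric points of $\cU$ are equivalent exactly when breaking all their entries into connected pieces gives the same unordered list of pairs.

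The complexes $R\sHom(I,I)_0$ and their Atiyah classes are local on $\fY$. So the two pullbacks to $\cR$ of $\EE$, its quadratic form and the cone $\fc$ are identified. So are those of the orientation, by Proposition \ref{orient}. We call a cycle \emph{invariant} if its two pullbacks to $\cR$ are equal as cycles.

\begin{lem}\label{inv}
The class $[\cU]^{\vir}$ is represented by an invariant cycle $c^t=\sum_mc^t_m$. Moreover $c^t$ and $c^{t'}$ can be chosen to agree on the open set $\cU^\circ$ of tuples which are stable for both $t$ and $t'$.
\end{lem}

\begin{proof}
We regard $[\fc]$ as an invariant cycle of dimension $r$ on the isotropic locus $\mathfrak Q\subset h^1/h^0(\EE^\vee)$. Over a point $x\in\cU$ the fibre of $\mathfrak Q$ is $[Q_x/\Ext^1]$, where $Q_x\subset\Ext^2$ is the affine quadric and $\Ext^1$ acts trivially. Write $\ext^2=2h$, and $\delta(x)$ for the dimension of the closure of $x$. By \eqref{vd}, prime cycles of dimension $r$ on $\mathfrak Q$ with generic point over $x$ correspond to subvarieties of $Q_x$ of dimension
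$$
j\ =\ r-\delta(x)+\ext^1\ =\ h-\big(\delta(x)-r-n\big).
$$

Now $A_j(Q_x)=0$ for $0\le j<h$. Since our coefficients are rational, it is enough to see this after a finite extension splitting the quadric. For $j=0$, every point lies on a line in $Q_x$. For $j>0$, the group $A_{j-1}$ of the projective quadric is generated by a linear space, which is a hyperplane section of a larger linear space.

So suppose that $[\fc]$ has components over a point $x$ with $\delta(x)>r+n$, and take $\delta(x)$ maximal. These components form a cycle on $Q_x$ which is rationally equivalent to zero. The orbit of $x$ is finite, and over it $\cR$ is a finite \'etale groupoid. By averaging we can choose the rational equivalences over the orbit to be invariant. Closures and divisors commute with \'etale pullback. So subtracting the closure of this equivalence from $[\fc]$ leaves an invariant cycle, in which the components over the orbit are replaced by components over points of smaller dimension.

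After finitely many steps we get an invariant cycle $\fc'$, rationally equivalent to $[\fc]$ on $\mathfrak Q$, lying over a closed subset of dimension $\le r+n$. So $\sqrt{0^!}\,\fc'$ is a well defined cycle $c^t$ on that subset. Its multiplicity at a point $x$ with $\delta(x)=r+n$ is computed in the fibre. It is given by the map $A_h(Q_x)\to\Q$ which, over a splitting field, takes positive and negative maximal isotropics to $+1$ and $-1$. Hence $c^t$ is invariant.

For the last statement, first carry out this procedure on the invariant open set $\cU^\circ$. Take the closures of the resulting rational equivalences in the spaces for $t$ and for $t'$, and then continue in each. The remaining steps take place over the complement of $\cU^\circ$.
\end{proof}

Let $c_m^{t,\mathrm{conn}}$ be the part of $c^t_m$ consisting of components at whose geometric generic point $\bigcup_i\operatorname{supp}F_i$ is connected.

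\begin{prop}\label{conn}
The class $L^t$ is represented by $\sum_m\frac{(-1)^{m-1}}m\,\rho_*c_m^{t,\mathrm{conn}}$.
\end{prop}

\begin{proof}
Take $\xi\in\cZ$ with $\delta(\xi)=r+n$, and $K$ as in Section \ref{generic}. The coefficient of $\xi$ in $\rho_*c^t_m$ is the sum of the multiplicities of $c^t_m$ over the $K$-points of $\cP^t_m$ above $\xi$. By invariance, equivalent points have the same multiplicity. So we may consider one equivalence class at a time.

An equivalence class is a list of connected pairs. Let $G$ be the graph with a vertex for each member of the list, and an edge whenever two supports meet. Let $a_m$ be the number of surjective colourings of $G$ by $\{1,\dots,m\}$ in which adjacent vertices have different colours. The points of $\cP^t_m$ in our class are these colourings, modulo the group permuting identical pairs. Identical pairs are adjacent, so this group acts freely. The class therefore contributes a constant multiple of
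$$
\sum_m\frac{(-1)^{m-1}}m\,a_m.
$$
This is the coefficient of $y$ in the chromatic polynomial $\sum_ma_m\binom ym$ of $G$. If $G$ is disconnected then the chromatic polynomial is a product of at least two polynomials vanishing at $y=0$, so the coefficient is zero.
\end{proof}

\section{The formula}

\subsection{Proof of Theorem \ref{cycles}}
By the end of Section \ref{virt} it is enough to prove that in $A_{r+n}(\cZ)$,
\begin{equation}\label{goal}
L^t\ =\ \begin{cases}0&n\ge2,\ \text{ or }\ n=1\text{ and }d<1/t,\\[2pt]
\sum_k\frac{\mu(k)}{k^3}\,\rho_*[\cN_k]^{\vir}&n=1\text{ and }d>1/t,\\[2pt]
L^{t'}&n=0.\end{cases}
\end{equation}
For then $\log\mathsf P^t$ is $\sum_{H\cdot\beta>1/t}\GV_\beta\,q^\beta$ plus a series of 0-cycles independent of $t$.

We use the representative of $L^t$ from Proposition \ref{conn}, and compare coefficients at a point $\xi$ with $\delta(\xi)=r+n$. If $(F,s)$ is a nonzero stable pair then the image of $s$ is $\cO_\Sigma$ for a nonempty curve $\Sigma$. Since $t>0$,
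\begin{equation}\label{ineq}
\chi(F)\ \ge\ \chi(\cO_\Sigma),\quad\text{with equality only if }F=\cO_\Sigma.
\end{equation}

\medskip\noindent$\mathbf{n\ge2.}$
By Proposition \ref{curves}(1) no tuple over $\xi$ has connected support. So $L^t=0$.

\medskip\noindent$\mathbf{n=0.}$
Take a tuple over $\xi$ with connected support. By Proposition \ref{curves}(2) and \eqref{ineq} each entry has $\chi\ge0$. So each has $\chi=0$ and is of the form $(\cO_\Sigma,1)$. Applying Proposition \ref{curves}(2) again, all quotients of $\cO_\Sigma$ have $\chi\ge0$, so all its subsheaves have $\chi\le0$. The tuple is therefore stable for every positive value of the parameter, and lies in $\cU^\circ$. There $c^t=c^{t'}$, so $L^t=L^{t'}$.

\medskip\noindent$\mathbf{n=1.}$
Every connected support over $\xi$ is now a standard curve. Let $x\in\cM$ be a closed point of the fibre over $\xi$. The derivations of $\cO_{\cM,x}$ into its residue field which come from $W\times\Spec A$ form an extension of a subspace of $\Der(R)\otimes\kappa(x)$ by $H^0(\EE^\vee|_x)$. So the Jacobian criterion gives
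$$
\operatorname{embdim}\cO_{\cM,x}+\delta(\xi)\ \le\ r+h^0(\EE^\vee|_x),
$$
that is,
\begin{equation}\label{emb}
\operatorname{embdim}\cO_{\cM,x}\ \le\ h^0(\EE^\vee|_x)-1.
\end{equation}
If $\cO_{\cM,x}$ is regular and equality holds, then counting ranks shows that $\LL$ is a vector bundle near $x$. The virtual cycle there is the Euler class of the obstruction bundle, or its square root in the case of pairs.

We start with pairs. On a standard curve $C$ the conormal bundle is globally generated. So for $\Sigma$ supported on $C$, each graded piece $\mathcal I^j\cO_\Sigma/\mathcal I^{j+1}\cO_\Sigma$ is globally generated, and $\chi(\cO_\Sigma)$ is at least the multiplicity of $\Sigma$. By \eqref{ineq}, a tuple on $C$ with total Euler characteristic 1 must be the single pair $(\cO_C,1)$. This is stable exactly when $d>1/t$. By \eqref{emb} its local ring is a field, and by Proposition \ref{orient}(4) the virtual cycle has multiplicity $+1$ there. So for $d<1/t$ we have $L^t=0$. For $d>1/t$ the coefficient of $\xi$ is
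\begin{equation}\label{count}
\#\big\{\text{standard }C\subset\fY_K\ :\ C\cdot D=p(\xi)\big\}.
\end{equation}

Next we take $x\in\cN_k$. It is a map $f$ of some degree $l$ onto a standard curve $C$ with $kl\,C\cdot D=p(\xi)$. Here $h^0(\EE^\vee|_x)=2l-1$, so by \eqref{emb} the embedding dimension is at most $2l-2$. But the geometric fibre contains $\Mbar_{0,0}(C,l)$, which has dimension $2l-2$. Hence $\cN_k$ is regular at $x$, and has the same local ring there as its fibre over $\xi$. The geometric fibre is thus a finite disjoint union of stacks $\Mbar_{0,0}(C,l)$, one for each $(C,l)$ as above.

The obstruction bundle on $\Mbar_{0,0}(C,l)$ is $H^1(f^*\cO(-1))^{\oplus2}$. Its Euler class has degree $l^{-3}$, by the Aspinwall-Morrison formula \cite{Man}. So a standard curve with $j\,C\cdot D=p(\xi)$ contributes
$$
\sum_{kl=j}\frac{\mu(k)}{k^3}\cdot\frac1{l^3}\ =\ \frac1{j^3}\sum_{k|j}\mu(k)
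$$
to the right hand side of \eqref{goal}. This is 1 for $j=1$ and 0 otherwise, so the total is again \eqref{count}. This proves \eqref{goal} and Theorem \ref{cycles}. \qed

\subsection{Proof of Theorem \ref{main}}
A map from a smooth projective variety $T$ to $Z_\beta$ defines a cycle on $X\times T$, and so a class $\tau(\gamma)\in H^2(T)$. These classes are compatible with pullback \cite[Section I.3]{Ko}. Take $T\to Z_\beta$ to be a resolution. By the exact sequence
$$
A_n(T\times_{Z_\beta}T)\longrightarrow A_n(T)\longrightarrow A_n(Z_\beta)\longrightarrow0
$$
of \cite[Theorem 1.8]{Ki}, integration of $\tau(\gamma)^n$ descends to a linear function on $A_n(Z_\beta)$.

For a flat family of one dimensional sheaves over a smooth base, $\ch_3$ is the class of the support cycle. So our function takes $\cyc_*[P^t_n(X,\beta)]^{\vir}$ to $P^t_{n,\beta}(\gamma)$. Similarly it takes $\cyc_*[\Mbar_{0,0}(X,\beta)]^{\vir}$ to the left hand side of \eqref{KP}.

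The class $\tau(\gamma)$ is additive under addition of cycles. In particular $[k]^*\tau(\gamma)=k\,\tau(\gamma)$, so M\"obius inversion of \eqref{KP} gives
$$
\int_{\GV_\beta}\tau(\gamma)\ =\ n_{0,\beta}(\gamma).
$$
Additivity also shows that for any 0-cycle $\alpha$,
$$
\int_{\alpha\cdot\GV_{\beta_1}\cdots\GV_{\beta_n}}\tau(\gamma)^n\ =\ n!\,\deg(\alpha)\prod_{i=1}^nn_{0,\beta_i}(\gamma).
$$
The $q^{\beta_0}$ coefficient of $\mathsf P_0$ has degree $P_{0,\beta_0}$, as we see by taking $t\gg0$. So integrating $\tau(\gamma)^n$ over the $n$ dimensional part of Theorem \ref{cycles} gives \eqref{num}. \qed

\end{document}
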